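\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{\mathbb{N}}
\def\ba{\mathbf{a}}
\def\bm{\mathbf{m}}
\def\bn{\mathbf{n}}
\def\M{\mathcal{M}}
\def\ab{\operatorname{ab}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\bf On the mean square of the error term in asymmetric divisor problems and in counting abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the error term in the formula for the number of abelian groups of order at most $x$ has mean square $X^{4/3}(A\log X+A')+O(X^{4/3-\delta})$ over $[1,X]$, where $A>0$ is an explicit constant. We also prove Ivi\'c's mean square conjecture for every three-dimensional divisor problem, with a power saving. As an application we find the mean square of the error terms in the multivariable averages of $\tau_{1,k}$ studied by T\'oth and Zhai.
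\end{abstract}

\section{Introduction}

Let $\ba=(a_1,\ldots,a_d)$, where $d\ge 2$ and $1\le a_1\le\cdots\le a_d$ are integers, and let $\tau(\ba;n)$ be the number of representations $n=n_1^{a_1}\cdots n_d^{a_d}$. The choices $\ba=(1,1)$ and $\ba=(1,k)$ give the divisor functions $\tau$ and $\tau_{1,k}$. Let $\Delta(\ba;x)$ be the difference between $\sum_{n\le x}\tau(\ba;n)$ and the sum of the residues of $\zeta(a_1s)\cdots\zeta(a_ds)x^s/s$ at the points $1/a_j$. The expected order of this error term is $x^{g+o(1)}$, where $g>0$ is defined by
\begin{equation}\label{def_g}
\sum_{j=1}^d\Big(\frac12-a_jg\Big)^+=\frac12,\qquad y^+:=\max(y,0).
\end{equation}
The pointwise bound $O(x^{g+\varepsilon})$ is not known for any $\ba$. Ivi\'c \cite{Ivi1987} proved an $\Omega$-result for the mean square and conjectured that
\begin{equation}\label{conj}
\int_1^X\Delta^2(\ba;x)\,dx\sim C X^{1+2g}(\log X)^{\kappa_0}
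\end{equation}
with constants $C>0$, $\kappa_0\ge0$ depending on $\ba$. This is due to Cram\'er \cite{Cra1922} for $(1,1)$ and to Tong \cite{Ton1956} for $(1,1,1)$. Zhai and Cao \cite{ZhaCao2010} settled the case $d=2$, and Cao, Tanigawa and Zhai \cite{CTZ2016} the case $d=3$, $a_3<a_1+a_2$. In all these results $\kappa_0=0$.

The best known problem of this type is that of counting abelian groups, and it lies on the boundary $a_3=a_1+a_2$. The number $\ab(n)$ of abelian groups of order $n$ has Dirichlet series $\prod_{j\ge1}\zeta(js)$. Write
\begin{equation*}
\sum_{n\le x}\ab(n)=\sum_{j=1}^6\gamma_jx^{1/j}+\Delta_{\rm ab}(x),\qquad \gamma_j=\prod_{l\ne j}\zeta(l/j).
\end{equation*}
The study of this sum began with Erd\H os and Szekeres \cite{ErdSze1935}. Robert and Sargos \cite{RobSar2006} proved $\Delta_{\rm ab}(x)\ll x^{1/4+\varepsilon}$, while the conjectured exponent is $1/6$. Ivi\'c \cite{Ivi1986} and Heath-Brown \cite{HB1991} showed, respectively, that
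\begin{equation}\label{known}
\int_1^X\Delta_{\rm ab}^2(x)\,dx=\Omega(X^{4/3}\log X),\qquad
\int_1^X\Delta_{\rm ab}^2(x)\,dx\ll X^{4/3}(\log X)^{89}.
\end{equation}
To our knowledge the order of magnitude of this integral has remained open.

The same error terms govern averages in several variables. For $k,r\ge2$, T\'oth and Zhai \cite{TotZha2018} evaluated the sums of $\tau_{1,k}(n_1\cdots n_r)$ and $\tau_{1,k}([n_1,\ldots,n_r])$ over $n_1,\ldots,n_r\le x$, with error $O(x^{r-1+\theta_k+\varepsilon})$, where $\theta_k$ is the exponent for $\ba=(1,k)$. Guo \cite{Guo2024} studied the mean square of the corresponding error term for $\tau$.

In this paper we replace \eqref{known} by an asymptotic formula with two main terms and a power saving. We prove \eqref{conj} for all triples, and for a family of tuples in every dimension. We also show that the error terms of T\'oth and Zhai have mean order $x^{r-1+1/(2k+2)}$. The conjecture for arbitrary $\ba$ contains the Lindel\"of hypothesis, and we do not prove it.

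Our method is to continue the Mellin transform of the squared error term beyond its first pole. The starting point is Parseval's formula, as in \cite[Ch.\ 12]{Tit1986}. Continuation of generating functions of squared partial sums has been used for cusp forms by Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW2017}. Here the continuation comes from two estimates. One is a second moment of $\zeta$ twisted by a root of a rational number. The other is a mean value for a product of zeta factors, which has to hold slightly to the left of the abscissae needed for an upper bound such as \eqref{known}.

\section{Dirichlet series and mean values}

Fix $\ba$. Let $u$ be a real multiplicative function such that $U(s)=\sum u(n)n^{-s}$ converges absolutely at some real point smaller than $g$. Put
\begin{equation*}
Z(s)=U(s)\prod_{j=1}^d\zeta(a_js)=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad
\Delta(x)=\sum_{n\le x}f(n)-\sum_{\Re s\ge g}\operatorname{Res}\frac{Z(s)x^s}{s}.
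\end{equation*}
If $U=1$, then $\Delta(x)-\Delta(\ba;x)\ll x^{g-\delta}$ for some $\delta>0$, which does not affect any of our formulas. Let
\begin{equation*}
J_-=\{j:a_jg<\tfrac12\},\qquad J_+=\{j:a_jg>\tfrac12\},\qquad \sigma_j=\max(a_jg,1-a_jg).
\end{equation*}
We call $j$ \emph{critical} if $a_jg=1/2$, and denote the number of critical indices by $\nu$. We also write $\alpha=\sum_{j\in J_-}a_j$ and $c=1/(2g)$, so that $a_j=c$ for critical $j$. Implied constants may depend on $\ba$, $u$ and the other fixed parameters, and $e(\theta)=e^{2\pi i\theta}$.

For $c\in\N$ and a rational $\varrho>0$, define $\omega_\xi(\varrho)=(h_1h_2)^{-1/2-\xi}$ if $\varrho=(h_1/h_2)^c$ with coprime $h_1,h_2\in\N$, and $\omega_\xi(\varrho)=0$ if $\varrho$ is not a $c$th power. For $c=1$ the next formula is classical; see Ingham \cite{Ing1928} and Balasubramanian, Conrey and Heath-Brown \cite{BCH1985}.

\begin{prop}\label{P_twist}
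For every $c\in\N$ there is $\delta_0>0$ with the following property. Let $T$ be large, $0<|\xi|\le T^{\delta_0}$, $|\Re\xi|\le\delta_0$, and let $\varrho=q_1/q_2$ with positive integers $q_1,q_2\le T^{\delta_0}$. Let $W$ be supported in $[T,2T]$, with $W^{(l)}\ll_l T^{(\delta_0-1)l}$ for $l\ge0$. Then
\begin{multline*}
\int W(t)\,\zeta(\tfrac12+\xi+ict)\zeta(\tfrac12+\xi-ict)\,\varrho^{it}\,dt\\
=\int W(t)\Big\{\zeta(1+2\xi)\omega_\xi(\varrho)+\Big(\frac{ct}{2\pi}\Big)^{-2\xi}\zeta(1-2\xi)\omega_{-\xi}(\varrho)\Big\}dt+O(T^{1-1/(5c)}).
\end{multline*}
\end{prop}

We say that $\ba$ satisfies \emph{condition} (M) if there is $\kappa>0$ such that, for every $\varepsilon>0$ and all large $T$,
\begin{equation*}
\int_T^{2T}\prod_{j=1}^d|\zeta(\beta_j+i(a_jt+y_j))|^2\,dt\ll T^{1+\varepsilon}
\end{equation*}
uniformly for real $|y_j|\le T^{1/2}$ and $\beta_j\ge\max(1/2,\sigma_j-\kappa)$. The Lindel\"of hypothesis implies (M) for every $\ba$.

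\begin{prop}\label{P_M}
Condition {\rm (M)} holds, and $\nu\le1$, in each of the following cases:

{\rm (i)} $\sum_{j=1}^d(1-\sigma_j)^+\le1$;

{\rm (ii)} $\ba=(1,2,\ldots,d)$ with $d\ge3$.
\end{prop}

For $\nu\le1$ define $K(w)=\prod_{j\in J_-}(a_j/2\pi)^{1-2a_jw}$ and
\begin{equation}\label{def_B}
B=\prod_p\Big(1-\frac1p\Big)^\nu\int_0^1\Big|\sum_{l=0}^\infty\frac{u(p^l)e(l\theta)}{p^{lg}}\Big|^2\prod_{j=1}^d\Big|1-\frac{e(a_j\theta)}{p^{\sigma_j}}\Big|^{-2}d\theta,
\end{equation}
\begin{equation*}
L=\frac{K(g)B}{\pi\alpha(\alpha+c)^\nu}.
\end{equation*}

\begin{prop}\label{P_Mellin}
Assume {\rm (M)} and $\nu\le1$. Then the product \eqref{def_B} converges and $L>0$. The integral
\begin{equation*}
\M(w)=\int_1^\infty\Delta^2(x)x^{-2w-1}\,dx
\end{equation*}
converges for $\Re w>g$, and continues meromorphically to $\Re w>g-\eta$ for some $\eta>0$. In this half-plane it grows at most polynomially in $|\Im w|$, its only pole is $w=g$, and $\M(g+z)\sim L(2z)^{-\nu-1}$ as $z\to0$.
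\end{prop}

\section{Asymptotic formulas}

Below, $\delta$ is a positive constant depending on the problem. We do not optimize it.

\begin{theorem}\label{T_gen}
Assume {\rm (M)} and $\nu\le1$. Then
\begin{equation*}
\int_1^X\Delta^2(x)\,dx=X^{1+2g}P(\log X)+O(X^{1+2g-\delta}),
\end{equation*}
where $P$ is a polynomial of degree $\nu$ with leading coefficient $L/(1+2g)$.
\end{theorem}

Thus \eqref{conj} is true in the cases of Proposition \ref{P_M}, and under the Lindel\"of hypothesis it is true whenever $\nu\le1$. For $\ba=(1,1)$ and $U=1$ we have $K(g)=1/(2\pi)$ and $B=\sum\tau(n)^2n^{-3/2}$, which gives Cram\'er's constant $B/(6\pi^2)$. The remaining theorems are unconditional.

\begin{theorem}\label{T_three}
Let $\ba=(a_1,a_2,a_3)$. Put $g=1/(a_1+a_2+a_3)$ if $a_3\le a_1+a_2$, and $g=1/(2a_1+2a_2)$ otherwise. Then
\begin{equation*}
\int_1^X\Delta^2(\ba;x)\,dx=O(X^{1+2g-\delta})+X^{1+2g}\cdot
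\begin{cases}C,&a_3\ne a_1+a_2,\\ C\log X+C',&a_3=a_1+a_2,\end{cases}
\end{equation*}
with constants $C>0$ and $C'$ depending on $\ba$.
\end{theorem}

\begin{theorem}\label{T_ab}
There is a constant $A'$ such that
\begin{equation*}
\int_1^X\Delta_{\rm ab}^2(x)\,dx=X^{4/3}(A\log X+A')+O(X^{4/3-\delta}),
\end{equation*}
where
\begin{equation*}
A=\frac{2^{1/3}}{48\pi^2}\prod_p\Big(1-\frac1p\Big)\int_0^1\prod_{j=1}^\infty\Big|1-\frac{e(j\theta)}{p^{\max(j,6-j)/6}}\Big|^{-2}d\theta>0.
\end{equation*}
\end{theorem}

\begin{theorem}\label{T_multi}
Let $r\ge2$, and let $S(x)$ be the sum of $f(n_1\cdots n_r)$, or of $f([n_1,\ldots,n_r])$, over $n_1,\ldots,n_r\le x$.

{\rm (i)} If $f=\tau_{1,k}$ with $k\ge2$, then there are constants $b_1,b_k$ and $C>0$ such that
\begin{equation*}
\int_1^X\big(S(x)-b_1x^r-b_kx^{r-1+1/k}\big)^2dx=CX^{2r-1+1/(k+1)}\big(1+O(X^{-\delta})\big).
\end{equation*}

{\rm (ii)} If $f=\ab$, then there are constants $b_1,\ldots,b_6$, $C>0$ and $C'$ such that
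\begin{equation*}
\int_1^X\Big(S(x)-\sum_{j=1}^6b_jx^{r-1+1/j}\Big)^2dx=X^{2r-2/3}\big(C\log X+C'+O(X^{-\delta})\big).
\end{equation*}
\end{theorem}

\section{Proofs}

Write $\zeta(s)=\chi(s)\zeta(1-s)$. If $\Re w$ is bounded, $t$ is large and $|w|\le t^{1/2}$, Stirling's formula gives
\begin{equation}\label{stirling}
\chi(w+it)\chi(w-it)=\Big(\frac t{2\pi}\Big)^{1-2w}\Big(1+O\Big(\frac{(1+|w|)^2}t\Big)\Big).
\end{equation}
We use three further known results. Let $t_1,\ldots,t_R\asymp T$ be \emph{well spaced}, that is, at mutual distance at least $1$. If $|\zeta(\frac12+it_i)|\ge V$ for all $i$, then
\begin{equation}\label{large}
R\ll T^\varepsilon\min(TV^{-4},T^2V^{-12}),
\end{equation}
by the fourth moment and the theorem of Heath-Brown \cite{HB1978}. For arbitrary complex $b_n$,
\begin{equation}\label{mvt}
\sum_{i=1}^R\Big|\sum_{n\le N}b_nn^{-it_i}\Big|^2\ll(T+N)\log(2N)\sum_{n\le N}|b_n|^2;
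\end{equation}
see \cite[Ch.\ 5]{Ivi1985}. Finally, by \cite[Theorem 5.14]{Tit1986},
\begin{equation}\label{vdC}
\zeta(\tfrac56+it)\ll t^{1/30}\log t\qquad(t\ge2).
\end{equation}

\begin{proof}[Proof of Proposition {\rm \ref{P_twist}}]
Let $N=ct/(2\pi)$ and $\Lambda(\xi)=\zeta(\frac12+\xi+ict)\zeta(\frac12+\xi-ict)$. Move the integral of $\Lambda(\xi+v)N^ve^{v^2}/v$ from $\Re v=2/3$ to $\Re v=-2/3$. The poles of $\Lambda$ contribute negligibly because of the factor $e^{v^2}$. Hence
\begin{equation*}
\Lambda(\xi)=\frac1{2\pi i}\int_{(2/3)}\big\{\Lambda(\xi+v)N^v+\Lambda(\xi-v)N^{-v}\big\}e^{v^2}\frac{dv}v+O(T^{-1}).
\end{equation*}
The range $|\Im v|>\log T$ is negligible. In the remaining range apply the functional equation and \eqref{stirling} to $\Lambda(\xi-v)$, and expand the Dirichlet series. This gives
\begin{equation*}
\Lambda(\xi)=\Sigma(\xi)+N^{-2\xi}\Sigma(-\xi)+O(T^{-1/3+O(\delta_0)}),
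\end{equation*}
where
\begin{equation*}
\Sigma(\xi)=\sum_{m,n=1}^\infty\frac{(n/m)^{ict}}{(mn)^{1/2+\xi}}\Psi\Big(\frac{mn}N\Big),\qquad
\Psi(y)=\frac1{2\pi i}\int_{(2/3)}y^{-v}e^{v^2}\frac{dv}v.
\end{equation*}
Note that $y^l\Psi^{(l)}(y)\ll(1+y)^{-A}$ for all fixed $l,A\ge0$.

Put $\theta=\varrho^{1/c}$, multiply by $W(t)\varrho^{it}$ and integrate. By the decay of $\Psi$ and repeated integration by parts, we may discard all terms except those with
\begin{equation*}
mn\le T^{1+\delta_0},\qquad |\log(n\theta/m)|\le T^{2\delta_0-1}.
\end{equation*}
As $T^{-\delta_0}\le\theta\le T^{\delta_0}$, these terms have $n\ll T^{1/2+\delta_0}$, and $m/n$ lies in an interval of length $O(T^{3\delta_0-1})$. Distinct fractions with such denominators are $\gg T^{-1-2\delta_0}$ apart, so $m/n$ takes $O(T^{5\delta_0})$ values.

Let $m_0/n_0\ne\theta$ be one of these values, in lowest terms. The integers $q_1n_0^c$ and $q_2m_0^c$ are distinct, so $|\log(n_0\theta/m_0)|\gg1/(q_2m_0^c)$. Therefore $m_0^c\gg T^{1-3\delta_0}$. The pairs $(lm_0,ln_0)$ contribute $O(T^{1+O(\delta_0)}m_0^{-1/2})$. Thus the terms with $m/n\ne\theta$ give $O(T^{1-1/(2c)+O(\delta_0)})$ in total.

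Terms with $m/n=\theta$ exist only if $\theta=h_1/h_2$ is rational. In lowest terms $h_1h_2\le T^{2\delta_0}$, and the contribution of these terms to $\Sigma(\xi)\varrho^{it}$ is
\begin{multline*}
\frac{\omega_\xi(\varrho)}{2\pi i}\int_{(2/3)}\zeta(1+2\xi+2v)\Big(\frac N{h_1h_2}\Big)^ve^{v^2}\frac{dv}v\\
=\zeta(1+2\xi)\omega_\xi(\varrho)-\frac{e^{\xi^2}N^{-\xi}}{2\xi\sqrt{h_1h_2}}+O(T^{-1/4+O(\delta_0)}),
\end{multline*}
on moving the line to $\Re v=-1/4$. The middle term cancels the corresponding term of $N^{-2\xi}\Sigma(-\xi)\varrho^{it}$. The result follows if $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition {\rm \ref{P_M}}]
For $0\le\lambda\le1$ and $\sigma\ge1/2$ put
\begin{equation*}
\psi(\lambda)=\min\Big(\frac{1-\lambda}4,\frac{2-\lambda}{12}\Big),
\end{equation*}
\begin{equation*}
\psi_\sigma(\lambda)=\max\Big\{0,\ 2(1-\sigma)\psi(\lambda)-\frac{(2\sigma-1)\lambda}6,\ \frac{(1-\sigma)(1-\lambda)}3-\frac{(2\sigma-1)\lambda}8\Big\}.
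\end{equation*}
This function is continuous and non-increasing in $\sigma$, equals $\psi$ at $\sigma=1/2$, and vanishes for $\sigma\ge1$. We claim that for fixed $\sigma$, any $\beta\ge\sigma$ and any $R=T^\lambda$ well spaced points $t_i\asymp T$,
\begin{equation}\label{claim}
\min_i|\zeta(\beta+it_i)|\ll T^{\psi_\sigma(\lambda)+\varepsilon}.
\end{equation}
The argument for this is of the kind used in \cite[Ch.\ 8]{Ivi1985}.

We may assume $\beta<1$. Let $\zeta^*(t)=\max_{|y|\le\log^2T}|\zeta(\frac12+it+iy)|$. By \eqref{large}, we have $\zeta^*(t_i)\le T^{\psi(\lambda)+\varepsilon}$ at all but $o(R)$ of the points. The maximum principle, applied to $\zeta(s)\exp((s-\beta-it)^2)$, gives $\zeta(\beta+it)\ll1+\zeta^*(t)$. This proves \eqref{claim} for $\sigma=1/2$.

Let $\sigma>1/2$, $b=\beta-1/2$ and $Y=T^{\mu_0}$, where $\mu_0=2\psi(\lambda)+\lambda/3$. Moving the line in $\int\zeta(\beta+it+v)\Gamma(v)Y^v\,dv$ to $\Re v=-b$, we obtain
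\begin{equation*}
\zeta(\beta+it)=\sum_{n\le Y\log^2T}e^{-n/Y}n^{-\beta-it}+O(1+Y^{-b}\zeta^*(t)).
\end{equation*}
The error is acceptable at all but $o(R)$ points, since
\begin{equation}\label{first}
\psi(\lambda)-b\mu_0=2(1-\beta)\psi(\lambda)-(2\beta-1)\lambda/6\le\psi_\sigma(\lambda).
\end{equation}
Split the sum into dyadic blocks $n\asymp T^\mu$. Those with $\mu\le\varepsilon$ are bounded trivially. For the others, apply \eqref{mvt} to the $l$th power of the block, where $l\le1+1/\varepsilon$. Outside $O(RT^{-\varepsilon})$ points the block is then at most $T^{v_l+\varepsilon}$, with
\begin{equation*}
v_l=\frac{\max(1,l\mu)-\lambda}{2l}-b\mu.
\end{equation*}
If $\mu\ge1/3$, then $v_3=(\frac12-b)\mu-\lambda/6\le\psi(\lambda)-b\mu_0+o(1)$, and \eqref{first} applies. If $1/(l+1)\le\mu<1/l$ with $l\ge3$, then
\begin{align*}
\min(v_l,v_{l+1})&\le(1-2b)v_l+2bv_{l+1}=\frac{(1-\beta)(1-\lambda)}l-\frac{b\lambda}{l+1}\\
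&\le\frac3l\Big(\frac{(1-\beta)(1-\lambda)}3-\frac{b\lambda}4\Big)\le\psi_\sigma(\lambda).
\end{align*}
There are $O(\log T)$ blocks, so all these bounds hold at some point $t_i$. This proves \eqref{claim}.

To verify (M), choose in each unit interval a point at which the integrand is largest. Divide these points into $O(\log^dT)$ well spaced sets, on each of which every $1+|\zeta(\beta_j+i(a_jt+y_j))|$ is constant up to a factor $2$. By \eqref{claim}, it is enough to show that
\begin{equation*}
E_\kappa(\lambda):=\lambda+2\sum_{j=1}^d\psi_{\max(1/2,\sigma_j-\kappa)}(\lambda)\le1\qquad(0\le\lambda\le1).
\end{equation*}
In both cases $\nu\le1$. For (i) this is because \eqref{def_g} gives $|J_-|\ge2$ and
\begin{equation}\label{sumJ}
\sum_{j\in J_-}(1-\sigma_j)=\frac{|J_-|-1}2,
\end{equation}
while each critical index contributes $1/2$. There is $\lambda_1<1$ such that, for all small $\kappa$, every non-critical term of $E_\kappa$ vanishes on $[\lambda_1,1]$. On this interval $E_\kappa(\lambda)\le\lambda+(1-\lambda)/2\le1$. By compactness it remains to prove the strict inequality $E_0(\lambda)<1$ for $0\le\lambda<1$.

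(i) We have $\psi_\sigma(\lambda)\le(1-\sigma)^+(1-\lambda)/2$, with strict inequality if $1/2<\sigma<1$ and $\lambda<1$. Since $1/2<\sigma_1<1$, it follows that $E_0(\lambda)<1$.

(ii) Here $g=1/6$ and $(\sigma_j)=(\frac56,\frac23,\frac12,\frac23,\frac56,1,\ldots)$. By \eqref{vdC} and convexity, $\zeta(\beta+it)\ll T^{1/30+\kappa+\varepsilon}$ for $\beta\ge5/6-\kappa$. So we may replace $\psi_{5/6-\kappa}$ by $\min(\psi_{5/6-\kappa},1/30+\kappa)$, and it suffices to show that
\begin{equation*}
E^*(\lambda):=\lambda+2\psi(\lambda)+4\psi_{2/3}(\lambda)+4\min\big(\psi_{5/6}(\lambda),\tfrac1{30}\big)<1\qquad(0\le\lambda<1).
\end{equation*}
For $\lambda\le1/2$ we have $\psi=(2-\lambda)/12$, $\psi_{2/3}=(1-\lambda)/9$ and $\psi_{5/6}=(2-5\lambda)^+/36$. Hence
\begin{equation*}
E^*(\lambda)=\frac79+\frac{7\lambda}{18}+\min\Big(\frac{(2-5\lambda)^+}9,\frac2{15}\Big)\le\frac{73}{75}.
\end{equation*}
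For $1/2\le\lambda<1$ we have $\psi=(1-\lambda)/4$, $\psi_{2/3}\le(1-\lambda)/9$ and $\psi_{5/6}=0$. Hence $E^*(\lambda)\le1-(1-\lambda)/18<1$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm \ref{P_Mellin}}]
Decrease $\kappa$ in (M) so that $\kappa<g$, the series $U(g-\kappa)$ converges absolutely, $Z$ has no pole with $g-\kappa\le\Re s<g$, and $\sigma_j-\kappa>1/2$ for all non-critical $j$. Let $G(s)$ be $Z(s)/s$ minus its principal parts at the poles with $\Re s\ge g$. Then $G$ is holomorphic and of polynomial growth for $\Re s>g-\kappa$, and
\begin{equation}\label{G}
G(s)=\int_1^\infty\Delta(x)x^{-s-1}\,dx\qquad(\Re s>1).
\end{equation}

\emph{Step 1. The arithmetic factor.} For a tuple $\bn=(n_0,(n_j)_{j\in J_-\cup J_+})$ of positive integers, let $|\bn|$ be the product of its components and put
\begin{equation*}
\phi(\bn)=u(n_0)\prod_{j\in J_-}n_j^{-1},\qquad \rho(\bn)=n_0\prod_{j\in J_+}n_j^{a_j}\prod_{j\in J_-}n_j^{-a_j}.
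\end{equation*}
Then $\phi(\bn)\rho(\bn)^{-g}=u(n_0)n_0^{-g}\prod_jn_j^{-\sigma_j}$. If $\nu=0$, we let $\omega_\xi(\varrho)$ mean the indicator of $\varrho=1$. Define
\begin{equation}\label{Bseries}
B(w,\xi)=\sum_{\bm,\bn}\frac{\phi(\bm)\phi(\bn)}{(\rho(\bm)\rho(\bn))^w}\,\omega_\xi\Big(\frac{\rho(\bn)}{\rho(\bm)}\Big).
\end{equation}
For a small $\kappa_1>0$ this series converges absolutely and uniformly in $|\Re w-g|,|\Re\xi|\le\kappa_1$, even after insertion of the factor $(|\bm||\bn|)^{\kappa_1}$. To see this, consider the Euler factor at $p$ of the series of absolute values. Let $\sigma_*>1/2$ be the least non-critical $\sigma_j$. The terms with $m_0n_0>1$ sum to $O(\sum_{l\ge1}|u(p^l)|p^{-l(g-\kappa)})$. Among the others, those with $|\bm||\bn|\ge p^2$ give $O(p^{-2\sigma_*+O(\kappa_1)})$. Those with $|\bm||\bn|=p$ have $\rho(\bm)\ne\rho(\bn)$, so they give $O(p^{-\sigma_*-1/2+O(\kappa_1)})$. All three bounds are summable over $p$.

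By orthogonality and the identity
\begin{equation*}
\sum_{l\in\mathbb Z}p^{-|l|/2}e(lc\theta)=\Big(1-\frac1p\Big)\big|1-p^{-1/2}e(c\theta)\big|^{-2},
\end{equation*}
the Euler factors of $B(g,0)$ are those in \eqref{def_B}. They are positive, so $B(g,0)=B>0$.

\emph{Step 2. A shifted mean value.} Write $w=g+z$. Let $\Phi(z,t)=K(w)t^{-2\alpha z}B(w,0)$ if $\nu=0$, and
\begin{equation*}
\Phi(z,t)=K(w)t^{-2\alpha z}\Big\{\zeta(1+2cz)B(w,cz)+\Big(\frac{ct}{2\pi}\Big)^{-2cz}\zeta(1-2cz)B(w,-cz)\Big\}
\end{equation*}
if $\nu=1$. In the latter case the poles at $z=0$ cancel. Choose a smooth $V\ge0$, supported in $[1,2]$, such that $\sum_TV(t/T)=1$ for $t>0$, where $T$ runs over the integer powers of $\sqrt2$. The functions
\begin{equation*}
R_T(z)=\int V(t/T)\Big\{G(w+it)G(w-it)-\frac{\Phi(z,t)}t\Big\}dt
\end{equation*}
are holomorphic in a strip around $\Re z=0$. We show that there are $\eta,A>0$ such that
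\begin{equation}\label{RT}
R_T(z)\ll(1+|z|)^AT^{-\eta}\qquad(|\Re z|\le\eta,\ T\ge1).
\end{equation}

Fix a small $\delta_1>0$, put $Y=T^{\delta_1}$, and take $\eta$ small in terms of $\delta_1,\kappa,\kappa_1$. The constants in the exponents $O(\eta)$ below depend only on $\ba$. By the maximum principle we may assume $|z|\ge\eta/2$. If $T$ is bounded or $|z|>Y$, then \eqref{RT} follows from polynomial growth. So let $T$ be large, $|z|\le Y$ and $T\le t\le2T$.

Put $C(s)=\zeta(cs)^\nu$ and
\begin{equation*}
F(s,v)=U(s+v)\prod_{j\in J_-}\zeta(1-a_js+v)\prod_{j\in J_+}\zeta(a_js+v),\qquad F(s)=F(s,0).
\end{equation*}
Condition (M) gives
\begin{equation}\label{useM}
\int_T^{2T}|C(w\pm it)F(w\pm it,v)|^2dt\ll T^{1+O(\eta)}\quad\Big(-\frac\kappa2\le\Re v\le0,\ |\Im v|\le\log^2T\Big).
\end{equation}
Here, if $\Re z<0$, we first apply the functional equation to the critical factor, at a cost $T^{O(\eta)}$.

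By \eqref{def_g} we have $\sum_{j\in J_-}(1-2a_jg)=1$. The functional equation for the factors with $j\in J_-$, together with \eqref{stirling}, therefore yields
\begin{equation*}
\frac{Z(w+it)Z(w-it)}{w^2+t^2}=K(w)t^{-1-2\alpha z}\big(1+O(Y^2/T)\big)\prod_\pm C(w\pm it)F(w\pm it).
\end{equation*}
Similarly $\int_T^{2T}|Z(w\pm it)|^2dt\ll T^{2+O(\eta)}$. Also $G(s)=Z(s)/s+O(1/T)$ at $s=w\pm it$. By \eqref{useM} and Cauchy's inequality, the integral of $V(t/T)G(w+it)G(w-it)$ is thus
\begin{equation}\label{reduced}
K(w)\int V(t/T)\,t^{-1-2\alpha z}\prod_\pm C(w\pm it)F(w\pm it)\,dt+O(T^{-1/2+O(\eta)}).
\end{equation}

Next let
\begin{equation*}
F_Y(s)=\sum_\bn\phi(\bn)\rho(\bn)^{-s}e^{-|\bn|/Y}=\frac1{2\pi i}\int_{(2)}F(s,v)\Gamma(v)Y^v\,dv.
\end{equation*}
For $s=w\pm it$, move the segment $|\Im v|\le\log^2T$ to $\Re v=-\kappa/2$. The rest of the contour is negligible, and the only pole crossed is $v=0$, with residue $F(s)$. Hence \eqref{useM} gives
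\begin{equation*}
\int_T^{2T}|C(s)|^2|F(s)-F_Y(s)|^2dt\ll T^{1+O(\eta)}Y^{-\kappa}.
\end{equation*}
So we may replace $F$ by $F_Y$ in \eqref{reduced}, with an error $O(T^{O(\eta)}Y^{-\kappa/2})$.

The terms of $F_Y$ with $|\bn|>Y^2$ are negligible, and the others have absolute sum $O(Y^2)$. On expanding $F_Y(w+it)F_Y(w-it)$ we meet the twists $\varrho^{it}$ with $\varrho=\rho(\bn)/\rho(\bm)$. The numerator and denominator of $\varrho$ are at most $Y^{4a_d}$.

If $\nu=0$, the terms with $\varrho\ne1$ are negligible by integration by parts. If $\nu=1$, we apply Proposition \ref{P_twist} with $\xi=cz$ and $W(t)=V(t/T)(t/T)^{-1-2\alpha z}$. This is permitted for small $\delta_1$, and the total error is $O(Y^4T^{-1/(5c)+O(\eta)})$.

In both cases the main term is $\int V(t/T)\Phi(z,t)\,dt/t$, except that the series \eqref{Bseries} is restricted to $|\bm|,|\bn|\le Y^2$ and weighted by $e^{-(|\bm|+|\bn|)/Y}$. This cutoff differs from $1$ by $O((|\bm||\bn|/Y)^{\kappa_1})$. By Step 1, removing it costs $O((1+|z|)T^{O(\eta)}Y^{-\kappa_1})$. Choosing first $\delta_1$ and then $\eta$ sufficiently small proves \eqref{RT}.

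\emph{Step 3. Parseval's formula.} For real $0<z<\eta$ the integrand $G(w+it)G(w-it)$ is $|G(w+it)|^2$, and $\int_1^\infty\Phi(z,t)\,dt/t$ converges absolutely. So \eqref{RT} shows that $G$ is square integrable on the lines $g<\sigma<g+\eta$.

For $h>0$, the integral $(2\pi i)^{-1}\int_{(\sigma)}G(s)e^{hs^2}x^s\,ds$ does not depend on $\sigma>g$. Taking $\sigma=2$ and using \eqref{G}, we see that as $h\to0$ it tends almost everywhere to $\Delta(x)\mathbf 1_{x\ge1}$. Taking $g<\sigma<g+\eta$, Plancherel's theorem then shows that $\Delta(x)x^{-\sigma}\mathbf 1_{x\ge1}$ belongs to $L^2(dx/x)$ and has Mellin transform $G(\sigma+it)$. Consequently $\M(w)$ converges for $\Re w>g$, and
\begin{equation*}
\M(w)=\frac1\pi\int_0^\infty G(w+it)G(w-it)\,dt\qquad(0<\Re z<\eta).
\end{equation*}

Summing \eqref{RT} over $T\ge1$, and treating the bounded range $t\le2$ trivially, we find that
\begin{equation*}
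\M(g+z)-\frac1\pi\int_1^\infty\Phi(z,t)\frac{dt}t
\end{equation*}
extends holomorphically to $|\Re z|<\eta$, with polynomial growth. The integral here equals $K(w)B(w,0)/(2\alpha z)$ if $\nu=0$. If $\nu=1$, it equals
\begin{equation*}
K(w)\Big\{\frac{\zeta(1+2cz)B(w,cz)}{2\alpha z}+\Big(\frac c{2\pi}\Big)^{-2cz}\frac{\zeta(1-2cz)B(w,-cz)}{2(\alpha+c)z}\Big\},
\end{equation*}
and as $z\to0$ this is asymptotic to
\begin{equation*}
\frac{K(g)B}{4cz^2}\Big(\frac1\alpha-\frac1{\alpha+c}\Big)=\frac{K(g)B}{\alpha(\alpha+c)(2z)^2}.
\end{equation*}
Both expressions have polynomial growth and no pole in the strip other than $z=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T_gen}}]
For $0<h<1/2$ choose smooth functions $0\le W_-\le\mathbf 1_{[0,1]}\le W_+\le1$ on $[0,\infty)$ that equal $1$ on $[0,1-h]$, vanish on $[1+h,\infty)$, and satisfy $W_\pm^{(l)}\ll_lh^{-l}$. Their Mellin transforms satisfy $\widetilde W_\pm(s)\ll_l(h|s|)^{-l}$ for $1\le\Re s\le3$. At $s=1+2g$, the function $\widetilde W_\pm(s)-1/s$ and its derivative are $O(h)$. By Mellin inversion,
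\begin{equation*}
\int_1^\infty\Delta^2(x)W_\pm(x/X)\,dx=\frac1{2\pi i}\int_{(1+2g+\eta)}\M\Big(\frac{s-1}2\Big)\widetilde W_\pm(s)X^s\,ds.
\end{equation*}
Move the line to $\Re s=1+2g-\eta$. By Proposition \ref{P_Mellin} the result is
\begin{equation*}
X^{1+2g}\big\{P(\log X)+O(h\log X+h^{-A}X^{-\eta})\big\}
\end{equation*}
for some $A>0$, where $X^{1+2g}P(\log X)$ is the residue of $\M((s-1)/2)X^s/s$ at $1+2g$. Since $\Delta^2\ge0$, the required integral lies between the two smoothed ones. Take $h=X^{-\eta/(A+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T_three}}]
The stated value of $g$ solves \eqref{def_g}. If $a_3<a_1+a_2$, then $J_-=\{1,2,3\}$, and $\sum(1-\sigma_j)=1$ by \eqref{sumJ}. Otherwise $J_-=\{1,2\}$, and $\sum(1-\sigma_j)^+=1/2+(1-\sigma_3)^+\le1$. There is a critical index exactly when $a_3=a_1+a_2$. Apply Proposition \ref{P_M}(i) and Theorem \ref{T_gen} with $U=1$.
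\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T_ab}}]
Take $\ba=(1,\ldots,6)$ and $U(s)=\prod_{j\ge7}\zeta(js)$, which converges absolutely for $\Re s>1/7$. Then $\Delta=\Delta_{\rm ab}$, $g=1/6$, $\nu=1$, $\alpha=c=3$ and $K(g)=2^{1/3}/(2\pi)$. Proposition \ref{P_M}(ii) and Theorem \ref{T_gen} give the formula, with $A=\frac34K(g)B/(18\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T_multi}}]
We use the convolution method of \cite{TotZha2018}. Let $Z(s)$ be the Dirichlet series of $f$. The multiple Dirichlet series of the summand can be written as $Z(s_1)\cdots Z(s_r)H(s_1,\ldots,s_r)$. The Euler factor of $H$ is a power series in $p^{-s_1},\ldots,p^{-s_r}$ whose coefficients do not depend on $p$. It converges in the unit polydisc, and equals $1$ when all but one of the variables vanish. Hence $H$ converges absolutely if $\Re s_i>0$ for all $i$ and $\Re(s_i+s_j)>1$ for $i\ne j$. If $h$ denotes its coefficient function and $D(y)=\sum_{n\le y}f(n)$, then
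\begin{equation*}
S(x)=\sum_{m_1,\ldots,m_r=1}^\infty h(m_1,\ldots,m_r)\prod_{i=1}^rD(x/m_i).
\end{equation*}

Write $D(y)=\gamma y+D_1(y)$, where $\gamma>0$ is the mean value of $f$. Then $D_1(y)\ll\min(y,y^{1/2})$ for all $y>0$; for $f=\ab$ this is the theorem of \cite{ErdSze1935}. Expand the product. In a term with at least two factors $D_1$, bound two of them by $(x/m_i)^{1/2+\varepsilon}$ and all other factors by $x/m_i$. Such terms contribute $O(x^{r-1+2\varepsilon})$. By symmetry we obtain, for some constant $b$,
\begin{equation*}
S(x)=bx^r+r\gamma^{r-1}x^{r-1}\sum_{m=1}^\infty u_0(m)D(x/m)+O(x^{r-1+2\varepsilon}),
\end{equation*}
where $\sum u_0(m)m^{-s}=H(s,1,\ldots,1)$ converges absolutely for $\Re s>0$.

The constant term of each Euler factor of this series is a quotient of positive sums. Therefore $u_0(1)>0$, and $u_0/u_0(1)$ is real and multiplicative. It follows that, for suitable $b_j$, the expression squared in the theorem equals
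\begin{equation*}
r\gamma^{r-1}u_0(1)x^{r-1}\Delta(x)+O(x^{r-1+2\varepsilon}),
\end{equation*}
where $\Delta$ is the error term attached to $Z(s)H(s,1,\ldots,1)/u_0(1)$.

Theorem \ref{T_gen} applies to this $\Delta$. In case (i) we take $\ba=(1,k)$, for which $g=1/(2k+2)$ and Proposition \ref{P_M}(i) holds. In case (ii) we take $\ba=(1,\ldots,6)$ and include $\prod_{j\ge7}\zeta(js)$ in $U$. Partial summation and Cauchy's inequality complete the proof.
\end{proof}

\end{document}
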